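\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{questions}[lemma]{Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hit}{\mathcal{H}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\PSL}{\mathrm{PSL}}

\title[Horofunction compactification]{The horofunction compactification of Hitchin components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carvajales, Dai, Pozzetti and Wienhard defined an asymmetric metric on the
$\PSL_n(\R)$-Hitchin component of a closed surface by comparing spectral radii.
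For $n=2$ it is Thurston's metric. We prove that for every $n\geq 3$ its
horofunction compactification is the length spectrum compactification, which
extends a theorem of Walsh to higher rank. We also answer, for this metric, two
questions of those authors: the metric is not geodesic, and the completion of its
symmetrization is an explicit open subset of the compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two and let
$\Gamma=\pi_1(S)$. Thurston used the lengths of closed geodesics in two ways on the
Teichm\"uller space of $S$. Their projective limits give a compactification, and
their largest ratio gives an asymmetric metric, which is geodesic and Finsler
\cite{Th}. Walsh \cite{Wa} proved that the metric determines the compactification,
which is its horofunction compactification. Results of the same kind were obtained
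by Alessandrini, Liu, Papadopoulos and Su for surfaces with boundary \cite{ALPS}, and
by Horbez for Outer space \cite{Ho}.

Both constructions make sense in higher rank. The \emph{Hitchin component}
$\Hit=\Hit_n(S)$ is the component of the $\PSL_n(\R)$-character variety that
contains Teichm\"uller space, embedded by the irreducible representation \cite{Hi}.
For $\rho\in\Hit$, let $\ell_\rho(\gamma)$ be the logarithm of the spectral radius
of $\rho(\gamma)$. The closure $\Hbar$ of the projective classes of the functions
$\ell_\rho$ is the \emph{length spectrum compactification}, the spectral radius
version of Parreau's compactification \cite{Pa}. Its boundary has been studied by
means of geodesic currents in \cite{MZ,BIPP,Re1,Re2}. Unlike measured laminations,
these currents may intersect themselves.

Let $h_\rho$ be the exponential growth rate of the number of conjugacy classes with
$\ell_\rho\leq T$. Carvajales, Dai, Pozzetti and Wienhard \cite{CDPW} showed that
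\begin{equation}\label{eq:d}
d(\rho,\rho')=\log\sup_{\gamma\neq1}
\frac{h_{\rho'}\,\ell_{\rho'}(\gamma)}{h_\rho\,\ell_\rho(\gamma)}
\end{equation}
is an asymmetric metric on $\Hit$, and they associated a Finsler norm with it. They
left open whether their metrics are geodesic and whether they agree with the
associated Finsler distances. They also asked how the metric completions are related
to the length spectrum compactification \cite[\S1.1]{CDPW}.

Our results are the following. Throughout, $n\geq3$.

\begin{main}\label{thm:horo}
The identity of $\Hit$ extends to a homeomorphism from $\Hbar$ onto the horofunction
compactification of $(\Hit,d)$.
\end{main}

\begin{main}\label{thm:geod}
There are $\epsilon_0>0$ and points $\rho_s,\rho'_s\in\Hit$ such that
$d(\rho_s,\rho_s')\to0$ as $s\to\infty$, while for large $s$ every continuous path
from $\rho_s$ to $\rho'_s$ contains a point $\rho$ with
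$$d(\rho_s,\rho)+d(\rho,\rho_s')\geq\epsilon_0 .$$
In particular $d$ is not geodesic, and it is not bi-Lipschitz equivalent to any
length metric, including the Finsler distance of \cite{CDPW}.
\end{main}

We write $|\gamma|$ for the length of $\gamma$ in a fixed hyperbolic metric on $S$.

\begin{maincor}\label{cor:compl}
The completion of $\Hit$ for the metric $d(\rho,\rho')+d(\rho',\rho)$ is the open
subset of $\Hbar$ defined by $\inf_\gamma\ell(\gamma)/|\gamma|>0$.
\end{maincor}

The difficult point in Theorem \ref{thm:horo} is that a horofunction determines the
boundary point from which it comes. We take the strategy for this from \cite{ALPS},
where horofunctions are evaluated on a path along which lengths have a uniform lower
bound and an upper bound that depends on the curve. Given a boundary point $\ell$,
a suitable multicurve $\cc$ and $\eta>0$, we construct representations $\rho_t$ with
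\begin{align*}
\ell_{\rho_t}(\gamma)&\geq(1-\eta)\,t\,\ell(\gamma)&&\text{for all }\gamma,\\
\ell_{\rho_t}(\gamma)&\leq t\,\ell(\gamma)+C_\gamma&&\text{for }\gamma\text{ disjoint from }\cc
\end{align*}
(Proposition \ref{pro:key}). The stretch lines of \cite{ALPS} are replaced by rays in
the coordinates of Fock and Goncharov \cite{FG}, followed by a bulging deformation
\cite{Go} along $\cc$. The lengths of the remaining curves are recovered from a
current, by arguments in the spirit of Otal \cite{Ot} and of Mart\'inez-Granado and
Thurston \cite{MT}. The estimate for bulging also gives Theorem \ref{thm:geod}.

\begin{remark}
Sapir \cite{Sap} extended Thurston's metric to the space of all filling currents,
and Jyothis and Mart\'inez-Granado \cite{JM} studied the horofunction boundary of
that space. There a boundary point can be tested against any filling current. Here
only a finite-dimensional family of test points is available. The paper \cite{CDPW}
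also defines metrics by simple root lengths. Our results do not cover those.
\end{remark}

\section{Preliminaries}\label{sec:pre}

We identify the universal cover of $S$ with $\mathbb{H}^2$. A \emph{closed curve} is
a nontrivial conjugacy class of $\Gamma$, so it is oriented. The attracting and
repelling fixed points of $\gamma$ are $\gamma^+$ and $\gamma^-$.

\subsection{Hitchin representations}
Let $\lambda(g)=(\lambda_1\geq\dots\geq\lambda_n)$ be the logarithms of the moduli of
the eigenvalues of $g\in\PSL_n(\R)$. Their sum is zero, so
\begin{equation}\label{eq:comp}
|\lambda_k|\leq(n-1)\min\{\lambda_1,-\lambda_n\}\qquad(1\leq k\leq n).
\end{equation}
We use the following known facts about $\rho\in\Hit$.

\begin{enumerate}[(H1)]
\item For $\gamma\ne1$, the eigenvalues of $\rho(\gamma)$ are real, distinct and of
the same sign \cite{La1}. The numbers $\ell_\rho(\gamma)$ are the integrals over
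closed geodesics of a positive continuous function on $T^1S$ \cite{Sam}.

\item There is a continuous equivariant map $\xi=(\xi^1,\dots,\xi^{n-1})$ from
$\partial\mathbb{H}^2$ to the flags of $\R^n$, which sends $\gamma^+$ to the
attracting flag of $\rho(\gamma)$ and is positive \cite{La1,FG}. We need this
consequence of positivity. Let $k$ be a co-oriented geodesic with endpoints $x,x'$.
The $n$ lines $\xi^i(x)\cap\xi^{n+1-i}(x')$ span $\R^n$. One of the open projective
simplices with these vertices contains the $\xi^1$-image of the open arc in front of
$k$. Call it $\Delta(k)$. Write $k<k'$ if the closed arc in front of $k'$ lies in the
open arc in front of $k$. Then $k<k'$ implies $\overline{\Delta(k')}\subset\Delta(k)$.

\item There is a finite set $W\subset\Gamma$ such that
$\max_{w\in W}|\mathrm{tr}\,\rho(w)|$ is a proper function on $\Hit$ \cite{Pa}.

\item If $\ell_\rho$ and $\ell_{\rho'}$ are proportional, then $\rho=\rho'$ in $\Hit$
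\cite{CDPW}.
\end{enumerate}

\subsection{Geodesic currents}
A \emph{current} is a $\Gamma$-invariant Radon measure on the space of
\emph{oriented} geodesics of $\mathbb{H}^2$. A \emph{box} is a set $I\times J$ of
geodesics, where $I,J$ are disjoint closed arcs. We denote by $i$ the intersection
number of the underlying unoriented currents.

\begin{enumerate}[(C1)]
\item The form $i$ is continuous, and the currents whose intersection with a fixed
filling curve is at most $1$ form a compact set \cite{Bo}. Weighted sums of closed
curves are dense. A current having zero intersection with a multicurve is a limit of
weighted sums of closed curves with the same property \cite{Si}.

\item The atoms of a current are axes of elements of $\Gamma$. The geodesics ending
at a fixed point of $\gamma\neq1$, other than its axis, form a null set.

\item By \cite{BIPP}, a nonzero current $\nu$ is of exactly one of three types:
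\begin{enumerate}[(a)]
\item $\inf_\gamma i(\nu,\gamma)/|\gamma|>0$;
\item $i(\nu,c)=0$ for some simple closed curve $c$;
\item the underlying unoriented current is a minimal filling measured lamination.
\end{enumerate}
\end{enumerate}

Let $\langle x,y\rangle$ be the value of a linear form with kernel $\xi^{n-1}(x)$ on
a generator of $\xi^1(y)$, and set
$$[x,x';y,y']=\log\left|\frac{\langle x,y'\rangle\langle x',y\rangle}
{\langle x,y\rangle\langle x',y'\rangle}\right| .$$
If $x,y,y',x'$ are distinct and in cyclic order, this number is positive. It is the
mass of the box $[x,x']\times[y,y']$ for a current $\nu_\rho$, the \emph{Liouville
current} of $\rho$ \cite{La2,BCLS}. Take $\{x,x'\}=\{\gamma^-,\gamma^+\}$ and
$y'=\gamma y$. We find that the geodesics crossing $\gamma$ in either given direction
have mass $\ell_\rho(\gamma)+\ell_\rho(\gamma^{-1})$. Thus $\nu_\rho$ is
null-homologous and
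\begin{equation}\label{eq:flux}
i(\nu_\rho,\gamma)=2\big(\ell_\rho(\gamma)+\ell_\rho(\gamma^{-1})\big).
\end{equation}

\begin{lemma}\label{lem:defect}
Let $a,b,ab$ be nontrivial, let $z=(ab)^+$ and $z'=(ba)^+$, and assume that
$z,z'\notin\{a^-,b^-\}$. Then
$$\ell_\rho(ab)-\ell_\rho(a)-\ell_\rho(b)=[a^-,b^-;z,z'].$$
If $a^-,a^+,b^+,b^-$ are distinct and in cyclic order, this number is positive.
\end{lemma}

\begin{proof}
Let $v$ generate $\xi^1(z)$. Since $bz=z'$, the vector $v'=\rho(b)v$ generates
$\xi^1(z')$. Let $\alpha,\beta$ be linear forms with kernels $\xi^{n-1}(a^-)$ and
$\xi^{n-1}(b^-)$. Then
$$e^{\ell_\rho(ab)}|\alpha(v)|=|\alpha(\rho(a)v')|=e^{\ell_\rho(a)}|\alpha(v')|,
\qquad|\beta(v')|=e^{\ell_\rho(b)}|\beta(v)|,$$
which gives the formula. In the last case, $a$ and $b$ both map the arc $[a^+,b^+]$
into itself. So $z$ lies in this arc, and $z'=bz$ lies between $z$ and $b^+$. Hence
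$a^-,z,z',b^-$ are in cyclic order.
\end{proof}

When the pairs $\{a^-,b^-\}$ and $\{z,z'\}$ are unlinked, the right-hand side is the
$\nu_\rho$-mass of a box, up to a sign independent of $\rho$.

\section{The two compactifications}\label{sec:comp}

\subsection{The length spectrum compactification}
For a function $f$ on closed curves, set $\|f\|=\sup|f(\gamma)|/|\gamma|$. Let
$t_\rho=\|\ell_\rho\|$ and $\hat\ell_\rho=\ell_\rho/t_\rho$. The function $t_\rho$ is
locally bounded, and it is proper by (H3). By \eqref{eq:flux} and (C1), the currents
$\nu_\rho/t_\rho$ stay in a compact set.

\begin{lemma}\label{lem:compact}
The set $\{\hat\ell_\rho:\rho\in\Hit\}$ is relatively compact for the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$ and cover $T^1S$ by $K$ sets of diameter $\epsilon$. Let $N$
be large and suppose that $|\gamma|\geq(K+2)N$. Two of the tangent vectors to
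$\gamma$ at the times $0,N,\dots,KN$ are $\epsilon$-close. Cut $\gamma$ at these two
times. By the closing lemma, $\gamma=ab$, where $|a|$ and $|b|$ are within $1$ of the
lengths of the two pieces, and the axes of $a,b,ab,ba$ all pass close to one unit
vector. Up to the action of $\Gamma$, the box of Lemma \ref{lem:defect} then lies in
a fixed compact set. Hence
$$|\hat\ell_\rho(\gamma)-\hat\ell_\rho(a)-\hat\ell_\rho(b)|\leq C,$$
with $C$ independent of $\rho$, $\gamma$ and $N$.

Repeat this with $b$. After at most $|\gamma|/(N-1)$ steps we have curves $a_j$,
independent of $\rho$, with $|a_j|\leq(K+2)N$ and $\sum|a_j|\leq2|\gamma|$. Therefore
$$\|\hat\ell_\rho-\hat\ell_{\rho'}\|\leq\frac{2C}{N-1}
+2\max_{|a|\leq(K+2)N}\frac{|\hat\ell_\rho(a)-\hat\ell_{\rho'}(a)|}{|a|}.$$
The maximum involves finitely many curves, so the set is totally bounded.
\end{proof}

We may therefore identify $\Hbar$ with the norm closure of this set. The map
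$\rho\mapsto\hat\ell_\rho$ is continuous, and it is injective by (H4). By (H1) and
(C1), each $\ell\in\Hbar$ extends to a continuous linear function on currents.

If $\hat\ell_{\rho_k}\to\ell$, we pass to a subsequence along which
$\nu_{\rho_k}/t_{\rho_k}$ converges, and we call the limit $\nu$ a \emph{current for}
$\ell$. It is null-homologous and satisfies \eqref{eq:flux} with $\ell$ in place of
$\ell_\rho$. The \emph{type} of $\ell$ is the type of $\nu$ in (C3). By
\eqref{eq:comp}, type (a) means that $\inf\ell(\gamma)/|\gamma|>0$. In type (c) this
infimum is already zero over simple closed curves. So the type is determined by the
values of $\ell$ on simple closed curves. Points of $\Hit$ are of type (a).

\subsection{The horofunction compactification}
Fix $\rho_0\in\Hit$. The \emph{horofunction compactification} is the closure, for
locally uniform convergence on $\Hit$, of the set of functions
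$d(\cdot,\rho')-d(\rho_0,\rho')$, $\rho'\in\Hit$. For $\ell\in\Hbar$, set
$$E(\ell,\rho)=\sup_\gamma\frac{\ell(\gamma)}{\ell_\rho(\gamma)},\qquad
\Phi_\ell(\rho)=\log\frac{E(\ell,\rho)}{E(\ell,\rho_0)}-\log\frac{h_\rho}{h_{\rho_0}}.$$
If $\ell=\hat\ell_{\rho'}$, then $\Phi_\ell=d(\cdot,\rho')-d(\rho_0,\rho')$ by
\eqref{eq:d}. The ratios $\ell_\rho(\gamma)/|\gamma|$ are bounded below, locally
uniformly in $\rho$. Hence $\Phi:\Hbar\to C(\Hit)$ is continuous. The next two
sections show that it is injective.

\section{An inequality for length functions}\label{sec:ineq}

Let $\c c$ be a multicurve, that is, a nonempty union of disjoint, pairwise
non-isotopic, oriented simple closed geodesics. We say that $\gamma$ \emph{misses}
$\cc$ if $i(\gamma,\cc)=0$.

\subsection{Curves that miss the multicurve}
Extend $\cc$ to a maximal lamination by adding finitely many leaves that spiral onto
it. Let $x(\rho)$ be the vector of logarithms of the Fock--Goncharov triple and double
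ratios of $\xi$ along the triangles and the infinite leaves. It depends only on the
restrictions of $\rho$ to the components of $S\setminus\cc$, and it determines them
up to conjugacy.

By Bonahon and Dreyer \cite{BD}, the vectors $x(\rho)$ form a convex cone $\Pc$, open
in its linear span. Together with $n-1$ gluing parameters for each component of
$\cc$, they give a homeomorphism from $\Hit$ onto the product of $\Pc$ with a vector
space. For a component $c$ of $\cc$, the vector $\lambda(\rho(c))$ is a linear
function of $x(\rho)$. It takes every value in the open Weyl chamber \cite{Zh}.

A curve $\gamma$ in a component of $S\setminus\cc$ is described by a cyclic word of
left and right turns through the triangles. It is peripheral if and only if all its
turns are of the same kind. By \cite[\S9]{FG}, $\rho(\gamma)$ is conjugate to a
product of matrices of determinant one, one for each turn. These matrices are upper
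triangular for one kind of turn and lower triangular for the other. Every entry in
the relevant triangle, diagonal included, is a nonzero sum, with positive integer
coefficients, of exponentials of linear forms in $x=x(\rho)$.

Let $L_x(\gamma)$ be the largest exponent in the trace of this product. It is
continuous and positively homogeneous in $x$. The spectral radius of a nonnegative
matrix is at least each diagonal entry. By (H1), ours is also at most the trace. So
\begin{equation}\label{eq:trop}
L_{x(\rho)}(\gamma)\leq\ell_\rho(\gamma)\leq L_{x(\rho)}(\gamma)+C_\gamma .
\end{equation}
The same positivity is used in \cite{Gu} to study the convexity of length functions.

\begin{lemma}\label{lem:ray}
Suppose that $\rho_k$ leaves every compact set and that $\hat\ell_{\rho_k}\to\ell$.
Then there is $x\in\overline\Pc$ such that $\ell=L_x$ on the curves that miss $\cc$.
\end{lemma}

\begin{proof}
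The Hitchin homomorphisms form a semialgebraic set. The exponentials of the
coordinates of $x(\rho)$ are semialgebraic functions on it, being rational in the
eigenflags of finitely many elements. So the supremum of $e^{\|x(\rho)\|_\infty}$
over the set $\{\max_W|\mathrm{tr}\,\rho(w)|\leq R\}$ is a semialgebraic function of
$R$. It is finite by (H3), and hence has polynomial growth. This gives
$\|x(\rho)\|_\infty\leq C(1+t_\rho)$. As $t_{\rho_k}\to\infty$, a subsequence of
$x(\rho_k)/t_{\rho_k}$ converges to some $x$, and \eqref{eq:trop} gives $\ell=L_x$.
\end{proof}

\begin{lemma}\label{lem:unwind}
Let $\gamma$ be a non-peripheral curve in a component of $S\setminus\cc$, whose word
contains $n$ consecutive circuits of an oriented boundary curve $c$. Let $\gamma'$ be
obtained by deleting one circuit. For all $x\in\overline\Pc$ and $\rho\in\Hit$,
$$L_x(\gamma)\leq L_x(\gamma')+L_x(c),\qquad
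\ell_\rho(\gamma)>\ell_\rho(\gamma')+\ell_\rho(c).$$
\end{lemma}

\begin{proof}
The product for $\gamma$ is $U^nV$, where the triangular matrix $U$ is the product
for $c$. A term of $\mathrm{tr}(U^nV)$ involves a monotone sequence of $n+1$ indices,
so it has a factor coming from a diagonal entry of $U$. Deleting this factor leaves a
term of $\mathrm{tr}(U^{n-1}V)$. This proves the first inequality.

Write $\gamma=c\gamma'$. The words of $c$ and $\gamma'$ begin in the same way, so
their axes in the tree dual to the triangulation share an oriented edge. Their axes
in $\mathbb{H}^2$ are disjoint, since $c$ is peripheral and $\gamma'$ is not. Thus
$c^-,c^+,\gamma'^+,\gamma'^-$ are in cyclic order, and Lemma \ref{lem:defect} applies.
\end{proof}

By these two lemmas, a divergent sequence in $\Hit$ cannot converge in $\Hbar$ to a
point of $\Hit$. So $\Hit$ is embedded in $\Hbar$ as an open dense subset.

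The vector $x$ of Lemma \ref{lem:ray} may lie outside $\Pc$. We move it into $\Pc$
while keeping the lower bound in \eqref{eq:trop}.

\begin{lemma}\label{lem:perturb}
Let $\ell$ and $x$ be as in Lemma \ref{lem:ray}, and let $x_0\in\Pc$, $t\geq1$ and
$\eta>0$. For all small $\epsilon>0$, every $\rho$ with $x(\rho)=tx+\epsilon x_0$
satisfies
$$t\ell(\gamma)\leq(1+\eta)\,\ell_\rho(\gamma)\quad\text{for all $\gamma$ that miss }\cc .$$
\end{lemma}

\begin{proof}
The peripheral curves are the powers of finitely many curves $c$. For these, either
$\ell(c)=0$, or $\ell_\rho(c)\geq L_{tx+\epsilon x_0}(c)\to t\ell(c)>0$ as
$\epsilon\to0$. So the inequality holds for peripheral curves. By Lemma
\ref{lem:unwind} and induction on the length of the word, it remains to treat
non-peripheral words without $n$ consecutive circuits of a boundary curve.

Let $\gamma$ be such a word, of length $q$. Its runs of equal turns have bounded
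length. After passing to a power, we can cut it into blocks of bounded length, each
containing both kinds of turn. The matrix of a block has all its entries positive.
For fixed $t$ and $0\leq\epsilon\leq1$, these matrices lie in a compact set of
positive matrices. By the Birkhoff--Hopf theorem \cite[Appendix A]{LN}, there is
$\delta>0$, independent of $\gamma$ and $\epsilon$, with
$$2\ell_\rho(\gamma)\geq(\lambda_1-\lambda_2)(\rho(\gamma))\geq2\delta q .$$
Each exponent in the trace is a sum of $q$ linear forms from a finite list. Hence
$$t\ell(\gamma)=L_{tx}(\gamma)\leq L_{tx+\epsilon x_0}(\gamma)+C\epsilon q
\leq(1+C\epsilon/\delta)\,\ell_\rho(\gamma).\qedhere$$
\end{proof}

\subsection{Curves that cross the multicurve}
Let $v\in\R^n$ have sum zero. For a lift $k$ of a component of $\cc$, let $B_k$ act by
$e^{v_i}$ on the $i$-th eigenline of the $\rho$-holonomy of $k$. Fix a base point off
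the lifts. Suppose that the segment from it to its $\gamma$-translate crosses
$k_1,\dots,k_r$, with signs $\varepsilon_j=\pm1$. The \emph{bulging} of $\rho$ by $v$
is the representation
$$\rho_v(\gamma)=B_{k_1}^{\varepsilon_1}\cdots B_{k_r}^{\varepsilon_r}\,\rho(\gamma).$$
It lies in $\Hit$, and $x(\rho_v)=x(\rho)$. For a general $v\in\R^n$, we first
subtract from $v$ its mean.

\begin{lemma}\label{lem:bulge}
Let $\gamma$ cross $\cc$ exactly $r\geq1$ times, at components $c_j$ and with signs
$\varepsilon_j$. There are integers $m_j$, depending only on $\gamma$, and a number
$w=w(\rho,\gamma)\geq0$, such that for every $v$ of sum zero
\begin{equation}\label{eq:bulge}
\Big|\ell_{\rho_v}(\gamma)-w-\sum_{j=1}^r\max_i
\big(\varepsilon_jv_i+m_j\lambda_i(\rho(c_j))\big)\Big|\leq Cr .
\end{equation}
The constant $C$ is independent of $\gamma$ and $v$, and is locally uniform in $\rho$.

If $\cc$ is null-homologous, \eqref{eq:bulge} holds for all $v\in\R^n$. If $\cc$ is a
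single separating curve, then for all integers $m,m'$ there is a curve
$\gamma_{m,m'}$ with $r=2$, signs $(+,-)$, integers $(m,m')$ and $w\leq C$.
\end{lemma}

\begin{proof}
For each component $c$ and each co-orientation of it, fix a lift $k$. Fix also a
matrix $M$ with $|\det M|=1$, whose columns are the ordered eigenvectors of the
holonomy of $k$ and span a cone over $\Delta(k)$. The other lifts of $\cc$ are at a
definite distance from $k$, so their projections to $k$ have bounded length. We can
therefore choose co-oriented geodesics $k^-<k<k^+$ with the following property. Each
lift in front of $k$ is moved in front of $k^+$ by some element of the stabilizer of
$k$. Each lift behind $k$ is moved behind $k^-$ by such an element.

Let $k_j$, $j\in\mathbb{Z}$, be the lifts crossed by the axis of $\gamma$,
co-oriented in the direction of travel. Write $k_j=g_jk=g_j'k$, for the appropriate
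model $k$, in such a way that
$$k_{j-1}<g_jk^-\quad\text{and}\quad g'_jk^+<k_{j+1}.$$
We choose the pair $(g_j',g_{j+1})$ once for each $\Gamma$-orbit of pairs of
consecutive lifts, and extend equivariantly. Then $g_j'=g_jc_j^{m_j}$ for an integer
$m_j$. Let $A_j$ be the change of basis from $\rho(g'_j)M$ to $\rho(g_{j+1})M$, each
with its own model $M$. Up to sign, $\rho_v(\gamma)$ is conjugate to
$$D_1A_1\cdots D_rA_r,\qquad
D_j=\exp\mathrm{diag}\big(\varepsilon_jv+m_j\lambda(\rho(c_j))\big).$$

Apply (H2) to $k_j<g_j'k^+<k_{j+1}$. Up to sign, $A_j=PN$, where $P$ and $N$ have
positive entries, and $P$ belongs to a finite list depending continuously on $\rho$.
So the entries in any one column of $A_j$ have bounded ratios. Using
$g_{j+1}k^-$ instead, we get the same for rows. Thus all entries of $A_j$ lie in an
interval $[a_j,Ka_j]$, with $K$ uniform. Since $|\det A_j|=1$, the numbers $a_j$ are
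bounded below by a positive constant.

The spectral radius of the product is therefore between $\prod a_j\,\mathrm{tr}D_j$
and $K^r$ times this number. This gives \eqref{eq:bulge}, with
$w=\sum\log a_j+C'r\geq0$.

If $\cc$ is null-homologous, then $\sum\varepsilon_j=0$, and adding a constant to $v$
does not change the sum in \eqref{eq:bulge}. For the last statement, take one curve
that crosses $\cc$ twice and insert powers of $c$ at the two crossings. This changes
$m_1$ and $m_2$ arbitrarily and leaves $A_1$ and $A_2$ unchanged.
\end{proof}

\begin{lemma}\label{lem:long}
Fix $\rho\in\Hit$ and $0<\eta\leq1/2$. Assume one of the following.
\begin{enumerate}[(i)]
\item $\cc$ is null-homologous, $v_1=v_n=0$ and $\|v\|_\infty=s$.
\item $\cc$ is a single curve $c$ with
$\lambda_2(\rho(c))\geq(1-\eta)\lambda_1(\rho(c))$, and $v=(s,-s,0,\dots,0)$ with $s\geq 0$.
\end{enumerate}
Then, with $C$ independent of $s$ and $\gamma$,
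$$\ell_{\rho_v}(\gamma)\geq(1-2\eta)\,\ell_\rho(\gamma)
+\Big(\frac{\eta s}{2n}-C\Big)\,i(\gamma,\cc).$$
\end{lemma}

\begin{proof}
We may assume that $r=i(\gamma,\cc)\geq1$. Let $F_j$ be the $j$-th maximum in
\eqref{eq:bulge}, and let $F_j^0=\max\{m_j\lambda_1,m_j\lambda_n\}$ be its value for
$v=0$. By \eqref{eq:comp}, $m_j\lambda_k\geq-(n-1)F_j^0$ for every $k$.

In case (i), $F_j\geq F_j^0$ for all $j$. Choose $k$ with $|v_k|=s$. At half of the
crossings $\varepsilon_jv_k=s$, and at those
$F_j\geq\max\{F^0_j,\,s-(n-1)F^0_j\}\geq s/n$.

In case (ii), $F_j\geq\max\{s+m_j\lambda_k,\,m_j\lambda_n\}$, where $k$ is $1$ or $2$
according to the sign. So $F_j\geq(1-\eta)F_j^0$ and $F_j\geq s-(n-1)F_j^0$. Together
these give $F_j\geq s/(2n)$.

In both cases $\sum F_j\geq(1-\eta)\sum F_j^0$ and $\sum F_j\geq sr/(2n)$. Take the
convex combination of these inequalities with weights $1-\eta$ and $\eta$. Then apply
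\eqref{eq:bulge} to $v$ and to $0$, and use $w\geq0$.
\end{proof}

\subsection{Key inequality}
We say that $\cc$ is \emph{adapted} to $\ell\in\Hbar$ if it is null-homologous, or if
it is a single curve $c$ with $\ell(c)=0$.

\begin{proposition}\label{pro:key}
Let $\ell\in\Hbar\setminus\Hit$, let $\cc$ be adapted to $\ell$, and let
$0<\eta<1/4$. There are $\rho_t\in\Hit$, $t\geq1$, and constants $C_\gamma$
independent of $t$, such that
\begin{align*}
\ell_{\rho_t}(\gamma)&\geq(1-4\eta)\,t\,\ell(\gamma)&&\text{for all }\gamma,\\
\ell_{\rho_t}(\gamma)&\leq t\,\ell(\gamma)+C_\gamma&&\text{for all $\gamma$ that miss }\cc .
\end{align*}
\end{proposition}

\begin{proof}
Take $x$ from Lemma \ref{lem:ray} and choose $x_0\in\Pc$. If $\cc=c$ is not
null-homologous, choose $x_0$ so that $\lambda_2\geq(1-\eta)\lambda_1$ on $c$. In
that case $\ell(c)=0$, so the linear function giving $\lambda(\rho(c))$ vanishes at
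$x$. The inequality $\lambda_2\geq(1-\eta)\lambda_1$ then holds at every point
$tx+\epsilon x_0$.

Fix $t$, and take $\rho$ as in Lemma \ref{lem:perturb}, with $\epsilon\leq1$. The
upper bound holds for $\rho$ by \eqref{eq:trop}, and hence for all its bulgings.

We claim that for some $R$ and all $\gamma$,
\begin{equation}\label{eq:R}
t\ell(\gamma)\leq(1+2\eta)\,\ell_\rho(\gamma)+R\,i(\gamma,\cc).
\end{equation}
Otherwise there is a curve $\gamma_R$ violating \eqref{eq:R} for each $R$. A limit
$\omega$ of the currents $\gamma_R/|\gamma_R|$ satisfies $i(\omega,\cc)=0$ and
$t\ell(\omega)\geq(1+2\eta)\ell_\rho(\omega)>0$. By (C1), this contradicts Lemma
\ref{lem:perturb}.

Apply Lemma \ref{lem:long}, with $v=(0,s,0,\dots,0)$ in case (i). For large $s$ we get
$\ell_{\rho_v}\geq(1-2\eta)\ell_\rho+R\,i(\cdot,\cc)$. With \eqref{eq:R}, this gives
$\ell_{\rho_v}\geq(1-4\eta)t\ell$. Set $\rho_t=\rho_v$.
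\end{proof}

\begin{corollary}\label{cor:test}
Let $\ell,\ell'$ be positive multiples of points of $\Hbar$, and suppose that
$E(\ell,\cdot)=E(\ell',\cdot)$ on $\Hit$. Then $\ell'(\gamma)\leq\ell(\gamma)$ if
$\gamma$ misses a multicurve adapted to $\ell$. If $\ell$ is of type (a), this holds
for all $\gamma$.
\end{corollary}

\begin{proof}
We may assume that $\ell\in\Hbar$. For every $\rho$ we have
$\ell'(\gamma)\leq E(\ell,\rho)\,\ell_\rho(\gamma)$. If $\ell$ is of type (a), let
$\hat\ell_{\rho_k}\to\ell$. The convergence is in norm, so
$t_{\rho_k}E(\ell,\rho_k)\to1$, and the right-hand side tends to $\ell(\gamma)$.
Otherwise $\ell\notin\Hit$, and Proposition \ref{pro:key} gives
$$\ell'(\gamma)\leq\frac{t\ell(\gamma)+C_\gamma}{(1-4\eta)t}.$$
Let $t\to\infty$, and then $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:horo}}\label{sec:main}

\begin{proposition}\label{pro:inj}
The map $\Phi$ is injective on $\Hbar$.
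\end{proposition}

\begin{proof}
Suppose that two points of $\Hbar$ have the same image. After rescaling one of them,
we get $\ell$ and $\ell'$ with $E(\ell,\cdot)=E(\ell',\cdot)$. It suffices to show
that $\ell=\ell'$. Let $\nu,\nu'$ be currents for $\ell,\ell'$, rescaled in the same
way. The proof has four steps.

\medskip
\textbf{I.} \emph{Simple curves.} Every simple closed curve misses a separating one,
and a separating curve is adapted to both functions. By Corollary \ref{cor:test},
$\ell=\ell'$ on simple closed curves. So $\ell$ and $\ell'$ have the same type. In
type (a), the corollary gives $\ell=\ell'$. In the other two types we first prove
that $\nu=\nu'$.

\medskip
\textbf{II.} \emph{In type (c), $\nu=\nu'$.} We show that $\nu$ is invariant under
reversal of orientation. For an oriented geodesic $g$, let $\chi_g$ be the indicator
function of the half-plane on its left. Fix $p\in\mathbb{H}^2$ and set
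$$f(q)=\int\big(\chi_g(q)-\chi_g(p)\big)\,d\nu(g).$$
The function $f$ is continuous, because $\nu$ is carried by a lamination and has no
atoms. It is $\Gamma$-invariant, because $\nu$ is null-homologous. It is constant on
each complementary region of the lamination. These regions are dense and fall into
finitely many orbits, so $f$ is constant. Thus every transversal is crossed by equal
masses in the two directions, as claimed.

The same holds for $\nu'$. So $\nu$ and $\nu'$ are measured laminations. They have
the same intersection numbers with simple closed curves, and hence are equal.

\medskip
\textbf{III.} \emph{In type (b), $\nu=\nu'$.} Let $c$ be a simple closed curve with
$\ell(c)=\ell'(c)=0$, and set $\delta=\nu-\nu'$. Call a box \emph{good} if its
boundary is null for $\nu+\nu'$. This holds when the endpoints of its two arcs, which
we call its \emph{corners}, avoid a certain countable set.

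Let $Y$ be a component of the complement of a multicurve adapted to both functions.
Let $\Lambda$ be the limit set of $\pi_1(Y)<\Gamma$. We claim that
\begin{equation}\label{eq:box}
\delta(Q)=0\quad\text{for every good box $Q$ with corners in }\Lambda .
\end{equation}
Write $Q=[x,x']\times[y,y']$, with $x,y,y',x'$ in cyclic order. Choose
$a_j,b_j\in\pi_1(Y)$ with $(a_j^-,a_j^+)\to(x,y)$ and $(b_j^-,b_j^+)\to(x',y')$.
Replacing them by high powers, we may assume that $(a_jb_j)^+\to y$ and
$(b_ja_j)^+\to y'$. The boxes $Q_j$ of Lemma \ref{lem:defect} then converge to $Q$.
Passing to the limit in that lemma along the sequence defining $\nu$, we get
$$\nu(\mathrm{int}\,Q_j)\leq\ell(a_jb_j)-\ell(a_j)-\ell(b_j)\leq\nu(Q_j).$$
The same holds for $\nu'$ and $\ell'$, and the two middle terms agree by Corollary
\ref{cor:test}. Letting $j\to\infty$ proves \eqref{eq:box}.

Take first for $Y$ a component of $S\setminus c$. Let $\Lambda^0$ be $\Lambda$ with
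the endpoints of its gaps removed. No geodesic in the support of $\nu+\nu'$ crosses a
lift of $c$. By (C2), almost every geodesic in a box with corners in $\Lambda^0$
therefore has both ends in $\Lambda^0$. Points of $\Lambda^0$ are accumulated from
both sides by uncountably many points of $\Lambda^0$. So the good boxes with corners
in $\Lambda^0$ generate the Borel sets of geodesics with ends in $\Lambda^0$, and
$\delta$ vanishes on these sets by \eqref{eq:box}.

Almost every geodesic is either a lift of $c^{\pm1}$ or has both ends in one of the
sets $\Lambda^0$, up to translation. Consequently
$$\delta=w_+\,c+w_-\,c^{-1}$$
for some real numbers $w_\pm$. Intersecting with a simple curve that crosses $c$
gives $w_++w_-=0$. If $c$ is nonseparating, then $w_+=w_-$ because $\delta$ is
null-homologous, and so $\delta=0$.

If $c$ is separating, choose a nonseparating simple curve on each side of it, and
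join the two by a simple arc that crosses $c$ once. A regular neighbourhood of this
union is a pair of pants $Y$. Its three boundary curves are pairwise non-isotopic and
form a null-homologous multicurve. A lift of the arc joins two boundary geodesics of
a lift of $Y$, and these are separated by exactly one lift of $c$. Their four
endpoints are the corners of a box that contains this lift, with one orientation, and
no other lift of $c^{\pm1}$. Moving the corners slightly within $\Lambda$, we obtain
a good box with the same property. By \eqref{eq:box}, one of $w_\pm$ is zero. So
$\delta=0$ in this case too.

\medskip
\textbf{IV.} \emph{Conclusion.} We prove $\ell(\gamma)=\ell'(\gamma)$ by induction on
$|\gamma|$. We may assume that $\gamma$ is primitive and not simple. We may also
assume that its axis is not an atom of $\nu$. Indeed, there are no atoms in type (c).
In type (b) an atom misses $c$, and Corollary \ref{cor:test} applies to it.

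Cut the geodesic $\gamma$ at a self-intersection. Then $\gamma=ab$ with
$|a|,|b|<|\gamma|$. The axes of $ab$ and $ba$ cross at a point $p$, and they pass next
through $ap$ and $bp$ respectively. Let $z=(ab)^+$ and $z'=(ba)^+$. Let $V$ be the
sector between the rays $[p,z)$ and $[p,z')$, of angle less than $\pi$, and let $J$
be its arc at infinity.

Say that $V$ lies to the left of the axis of $ab$, and so to the right of the axis of
$ba$. The element $a$ maps $[p,z')$ onto $[ap,z)$, so $aV$ lies to the right of the
axis of $ab$. Hence $aJ\cap J=\{z\}$. As $az'=z$, the element $a$ has no fixed point
in $J$. The same argument applies to $b$.

Lemma \ref{lem:defect} therefore expresses
$\ell_\rho(\gamma)-\ell_\rho(a)-\ell_\rho(b)$ as $\pm\nu_\rho(I\times J)$, where $I$
is the arc between $a^-$ and $b^-$ that is disjoint from $J$. By (C2), only the axes
of $a,b,ab,ba$ can give mass to the boundary of this box. The first two are not in
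the box, since $a^+,b^+\notin J$. The last two are not atoms. So we can pass to the
limit:
$$\ell(\gamma)-\ell(a)-\ell(b)=\pm\nu(I\times J)=\ell'(\gamma)-\ell'(a)-\ell'(b).$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
The space $\Hbar$ is compact, and $\Phi$ is continuous and injective. So $\Phi$ is a
homeomorphism onto its image. This image is closed and contains $\Phi(\Hit)$ as a
dense subset, so it is the horofunction compactification.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compl}]
The points of type (a) form an open subset of $\Hbar$. On it, the formula
$\log\sup(\ell/\ell')+\log\sup(\ell'/\ell)$ defines a metric. This metric extends the
symmetrization of $d$, since the entropies cancel, and it induces the norm topology.
In particular $\Hit$ is dense. Along a Cauchy sequence, $\inf\ell(\gamma)/|\gamma|$ is
bounded below. By Lemma \ref{lem:compact}, a subsequence then converges to a point of
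type (a).
\end{proof}

\begin{remark}
For $n=3$, the Finsler metrics that Reid \cite{Re1} obtains as limits of convex
projective structures are boundary points of type (a). So in that case the completion
is strictly larger than $\Hit$.
\end{remark}

\section{Proof of Theorem \ref{thm:geod}}\label{sec:geod}

Let $\cc=c$ be a separating curve, with complementary components $Y_1$ and $Y_2$. By
\cite{LRW}, there is $\rho^0\in\Hit$ whose restrictions to $\pi_1(Y_1)$ and
$\pi_1(Y_2)$ are both Zariski dense. Set $x_0=x(\rho^0)$. Freezing the gluing
parameters gives a continuous section $x\mapsto\rho^x$ over $\Pc$ through $\rho^0$.
Bulging translates the gluing parameters. Hence $(x,v)\mapsto\rho^x_v$ is a
homeomorphism from $\Pc\times\big(\R^n/\R(1,\dots,1)\big)$ onto $\Hit$.

\begin{lemma}\label{lem:rigid}
There is a compact neighbourhood $N$ of $x_0$ in $\Pc$ with the following property.
If $x\in N$, and $\ell_{\rho^x}$ is proportional to $\ell_{\rho^0}$ on the curves
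that miss $c$, then $x=x_0$.
\end{lemma}

\begin{proof}
Zariski density is an open condition \cite{AB}, so it holds for both restrictions of
$\rho^x$ when $x$ is near $x_0$. The limit cone of a Zariski dense subgroup of a
semisimple group has nonempty interior \cite{Be}. So, if the lengths are
proportional, $(\rho^0,\rho^x)(\pi_1(Y_i))$ is not Zariski dense in $\PSL_n(\R)^2$. By
Goursat's lemma, the restriction of $\rho^x$ is conjugate in $\mathrm{PGL}_n(\R)$ to
that of $\rho^0$ or to its dual. This leaves finitely many values of $x$.
\end{proof}

Write $\lambda=\lambda(\rho^0(c))$ and
$$P_v(a,b)=\max_i(v_i+a\lambda_i)+\max_i(-v_i+b\lambda_i).$$
The signs of the crossings of a curve with $c$ alternate. So, for $\rho^0$, the sum
in \eqref{eq:bulge} is a sum of $r/2$ values of $P_v$. If $v_1=v_n=0$, then
$P_v\geq\|v\|_\infty/n$, as in the proof of Lemma \ref{lem:long}. For such $v$, let
$\Pi_v$ be the convex hull of the points $(\lambda_i,v_i)$ in $\R^2$.

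\subsection{The two families of points}
If $n=3$, let $u=(0,1,0)$, and set $v_s=su$ and $v'_s=-\sqrt s\,u$.

If $n\geq4$, let $u_i=(-1)^i(\lambda_1-\lambda_i)(\lambda_i-\lambda_n)$. All the
points $(\lambda_i,u_i)$ are vertices of $\Pi_u$. For $1<i<n$, the vertices $i-1$ and
$i+1$ span an edge $e_i$. Define $u'_i$ by $(\lambda_i,u_i')\in e_i$, and let
$u_1'=u_n'=0$. For $1<i<n$, the numbers $u_i$ and $u_i'$ are nonzero and of opposite
signs. Since $\Pi_{u'}\subset\Pi_u$, we have $P_{u'}\leq P_u$. Set $v_s=su$ and
$v_s'=su'$.

In both cases let $\rho_s=\rho^0_{v_s}$ and $\rho'_s=\rho^0_{v'_s}$.

\begin{lemma}\label{lem:close}
As $s\to\infty$, the entropies $h_{\rho_s}$ and $h_{\rho'_s}$ have a common limit
$h_\infty>0$, and $d(\rho_s,\rho_s')\to0$.
\end{lemma}

\begin{proof}
Let $h_\infty=\inf_v h_{\rho^0_v}$. It is positive, being at least the entropy of the
restriction to $\pi_1(Y_1)$. Fix $v$ and $\eta$. By Lemma \ref{lem:bulge},
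$\ell_{\rho^0_v}\leq\ell_{\rho^0}+C_v\,i(\cdot,c)$. By Lemma \ref{lem:long}, for large
$s$ both $\ell_{\rho_s}$ and $\ell_{\rho_s'}$ are at least $(1-2\eta)\ell_{\rho^0_v}$.
So both entropies tend to $h_\infty$.

In both cases $P_{v_s'}\leq P_{v_s}+\sqrt s$. By \eqref{eq:bulge}, there is $\kappa>0$
such that for large $s$
$$\ell_{\rho'_s}\leq\ell_{\rho_s}+(\sqrt s+C)\,i(\cdot,c),\qquad
\ell_{\rho_s}\geq\kappa s\,i(\cdot,c).$$
Hence $\sup\ell_{\rho'_s}/\ell_{\rho_s}\leq1+O(s^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $n\geq4$. In $\R^n/\R(1,\dots,1)$, the point $u$ is isolated in the set
$\{v:P_{u'}\leq P_v\leq P_u\}$.
\end{lemma}

\begin{proof}
Let $v$ be in this set. Taking $a$ and $-b$ large gives $v_1=v_n$, so we may assume
that both are zero. Taking one of $a,b$ large and letting the other vary gives
$\Pi_{u'}\subset\Pi_v\subset\Pi_u$. If $v$ is near $u$, then $v_i$ has the sign of
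$u_i$ for $1<i<n$.

For such $i$, the point $(\lambda_i,u_i')$ lies in $\Pi_v$ and in the interior of the
edge $e_i$ of $\Pi_u$. So it is a convex combination of points $(\lambda_k,v_k)$ that
lie on $e_i$. This requires $|k-i|\leq1$, and $k=i$ is excluded by the sign of $v_i$.
Therefore $v_{i\pm1}=u_{i\pm1}$. Since $n\geq4$, every index strictly between $1$ and
$n$ is adjacent to another such index. Thus $v=u$.
\end{proof}

\subsection{There are no short paths}
\begin{proof}[Proof of Theorem \ref{thm:geod}]
By Lemma \ref{lem:close}, it remains to find $\epsilon_0$. Suppose that there is none.
Then, along a sequence $s\to\infty$, there are paths from $\rho_s$ to $\rho'_s$ on
which $d(\rho_s,\rho)+d(\rho,\rho_s')$ tends to zero uniformly. Since $d\geq0$, every
point $\rho$ of these paths satisfies
\begin{equation}\label{eq:sandwich}
(1-o(1))\,\ell_{\rho_s'}\leq\frac{h_\rho}{h_\infty}\,\ell_\rho\leq(1+o(1))\,\ell_{\rho_s}.
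\end{equation}
On curves that miss $c$, the functions $\ell_{\rho_s}$ and $\ell_{\rho_s'}$ both equal
$\ell_{\rho^0}$.

Write $\rho=\rho^x_v$. If $x$ reached $\partial N$ for infinitely many $s$, a limit of
such points would contradict Lemma \ref{lem:rigid}. So $x$ stays in $N$. By the same
lemma, $x\to x_0$ and $h_\rho\to h_\infty$, uniformly along the paths. In particular
the constant in Lemma \ref{lem:bulge} is uniform, and
\begin{equation}\label{eq:profile}
\ell_\rho(\gamma_{m,m'})=\max_i\big(v_i+m\lambda_i^x\big)
+\max_i\big(-v_i+m'\lambda_i^x\big)+O(1),
\end{equation}
where $\lambda^x=\lambda(\rho^x(c))$ tends to $\lambda$.

Suppose that $n=3$. The height of the point $(\lambda^x_2,v_2)$ above the line through
$(\lambda^x_1,v_1)$ and $(\lambda^x_3,v_3)$ changes sign along the path. At a point
where it vanishes, $v=a\lambda^x$ modulo constants, for some $a\in\R$. Take
$m=\lfloor-a\rfloor$ and $m'=\lfloor a\rfloor$. Then \eqref{eq:profile} gives
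$\ell_\rho(\gamma_{m,m'})=O(1)$, whereas
$\ell_{\rho'_s}(\gamma_{m,m'})\geq\sqrt s/3-O(1)$. This contradicts
\eqref{eq:sandwich}.

Suppose that $n\geq4$. Take a small sphere about $u$ that separates $u$ from $u'$ and
is disjoint from the set of Lemma \ref{lem:isolated}. On each path, choose a point at
which $v/s$ lies on this sphere. Let $\bar v$ be an accumulation point of these
vectors $v/s$. Given $a,b\in\R$, evaluate \eqref{eq:sandwich} on
$\gamma_{\lfloor as\rfloor,\lfloor bs\rfloor}$ and divide by $s$. By
\eqref{eq:profile}, we obtain in the limit
$$P_{u'}(a,b)\leq P_{\bar v}(a,b)\leq P_u(a,b).$$
This contradicts the choice of the sphere.

So $\epsilon_0$ exists, and for large $s$ every path from $\rho_s$ to $\rho_s'$ has
$d$-length at least $\epsilon_0$. Hence $d$ is neither geodesic nor bi-Lipschitz to a
length metric. The Finsler norm of \cite{CDPW} is the supremum over $\gamma$ of the
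derivatives of $\log(h_\rho\ell_\rho(\gamma))$. So the Finsler length of a path is at
least its $d$-length, and the last assertion follows.
\end{proof}

We end with some questions that these methods leave open.

\begin{questions}
(a) Is the metric defined by the first simple root geodesic? What is its horofunction
boundary?

(b) What is the horofunction compactification of the Finsler distance associated with
$d$?

(c) Does Theorem \ref{thm:horo} hold for maximal representations, or for the other
$\Theta$-positive representations?
\end{questions}

\end{document}
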